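\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\PGL{\operatorname{PGL}}
\def\rk{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chains of lines and ranks of multiplication maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cases of the Maximal Rank Conjecture established by Liu, Osserman, Teixidor i Bigas and Zhang. The main degeneration is to a union of chains of lines, all passing through the same $r+2$ points of $\PP^r$. The case of quadrics then comes down to covering the diagonals of a polygon by zigzags. The cases involving cubics follow from one explicit curve made of edges of a cube.
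\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g,r,d$ with $g\geq 0$, $r\geq 3$ and $r+g>d$. By the Brill--Noether theorem \cite{GH}, a linear series $(\sL,V)$ of rank $r$ and degree $d$ exists on a general curve $X$ of genus $g$ exactly when
$$\rho:=g-(r+1)(g-d+r)\geq 0,$$
and we assume this from now on. A general such series embeds $X$ in $\PP^r$. The equations of degree $m$ of the image form the kernel of the multiplication map
$$\mu_m:\Sym^m V\to H^0(X,\sL^{\otimes m}).$$
The \emph{Maximal Rank Conjecture} predicts that there are only as many equations as a dimension count forces.

\begin{conj}\label{conj:mrc}
For general $(X,\sL,V)$ and $m\geq 2$,
$$\rk\mu_m=\min\left\{\binom{r+m}{m},\ md+1-g\right\}.$$
\end{conj}

For $m=2$, Ballico \cite{Ba} deduced the conjecture from its surjective half, due to Ballico and Fontanari \cite{BF}. Jensen and Payne gave a tropical proof for $m=2$ \cite{JP1} and for many cases with $m=3$ \cite{JP2}. Larson \cite{La3} proved the whole conjecture, by an induction which spans several papers and ends in a computer verification. Using limit linear series on chains of elliptic curves, Liu, Osserman, Teixidor i Bigas and Zhang obtained the following \cite[Theorem 1.2]{LOTZ}.

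\begin{thm}\label{thm:main}
Let $r\geq 3$, $r+g>d$ and $\rho\geq 0$. Conjecture \ref{conj:mrc} is true in each of these cases:
\begin{itemize}
\item[(i)] $m=2$;
\item[(ii)] $m=3$, and $r=3$, $g\geq 7$, or $r=4$, $g\geq 16$, or $r=5$, $g\geq 26$;
\item[(iii)] $g\geq (r+1)\left((m+1)^{r-1}-r\right)$;
\item[(iv)] $m\geq 3$, and either $g-d+r=1$ and $2r-3\geq\rho+1$, or $g-d+r=2$, $r\geq 4$ and $2r-3\geq\rho+2$.
\end{itemize}
\end{thm}

Our purpose is to give a simpler proof of this theorem. We bound $\rk\mu_m$ from below by the Hilbert function of a union of rational curves, chosen so that the bound can be read off directly. For quadrics and cubics the pieces are chains of lines through one fixed set of $r+2$ points. There is no induction on $r$, no interpolation theorem and no machine computation, and no known case of the conjecture is assumed. Beyond textbook material, we use only the two standard facts stated at the start of \S\ref{sec:reduction}. The paper \cite{LOTZ} also gives information about the closure in $\overline{\cM}_g$ of the locus where maximal rank fails. That is not part of Theorem \ref{thm:main}, and we do not address it.

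The framework of \S\S\ref{sec:chains}--\ref{sec:reduction} is well known. Attaching secant lines and $(r+2)$-secant rational normal curves goes back to Sernesi \cite{Se} and Ballico and Ellia \cite{BE}, and is used in \cite{Ba} and \cite{La2}. For its treatment through the restricted tangent bundle, see \cite[\S 4]{Vo}. Our chains are among Kapranov's limits of rational normal curves through $r+2$ points \cite{Ka}, and unions of lines were used as models of canonical curves by Bayer and Eisenbud \cite{BaE}. What we have not found in earlier work is the choice of curves in \S\S\ref{sec:m2}--\ref{sec:m3} and the resulting computation of ranks. Other borrowed ideas are credited where they appear.

In \S\ref{sec:chains} we define chains and prove a gluing lemma, and in \S\ref{sec:reduction} we derive the lower bound for $\rk\mu_m$. Cases (iii), (i), (iv) and (ii) are then proved in \S\ref{sec:injective}, \S\ref{sec:m2}, \S\ref{sec:surjective} and \S\ref{sec:m3}, respectively.

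As in \cite{LOTZ}, the base field $k$ is algebraically closed of characteristic $0$. Genus means arithmetic genus, and $T$ is the tangent bundle of $\PP^r$. For a closed subset $Y\subset\PP^r$, we let $h_Y(m)$ be the number of conditions that $Y$ imposes on forms of degree $m$. Putting $s=g-d+r$, we have
\begin{gather}
g=(r+1)s+\rho,\qquad d=r(s+1)+\rho\ \geq\ r+\frac{rg}{r+1},\label{eq:gd}\\
md+1-g=mr+1+s\big((m-1)r-1\big)+(m-1)\rho.\label{eq:chi}
\end{gather}

\section{Frames and chains of lines}\label{sec:chains}

A \textbf{frame} is a set of $r+2$ points of $\PP^r$, any $r+1$ of which span. Equivalently, the points are represented by vectors $v_1,\dots,v_{r+2}$ which span $k^{r+1}$ and have sum zero.

\begin{defn}\label{defn:chain}
Let $p_1,\dots,p_{r+2}$ be an ordered frame, with $p_l=[v_l]$ and $\sum v_l=0$. The partial sums $w_l=v_1+\dots+v_l$, for $1\leq l\leq r+1$, form a basis of $k^{r+1}$. The \textbf{chain} of the ordered frame is $\ell_1\cup\dots\cup\ell_r$, where $\ell_l$ is the line joining $[w_l]$ and $[w_{l+1}]$.
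\end{defn}

\begin{rem}\label{rem:chain}
A chain is a connected nodal curve of degree $r$ and genus $0$. It contains the frame, since $p_1=[w_1]$, $p_{l+1}=[w_{l+1}-w_l]\in\ell_l$ and $p_{r+2}=[w_{r+1}]$. Its end lines are $\overline{p_1p_2}$ and $\overline{p_{r+1}p_{r+2}}$. If we adjoin $\ell_1,\dots,\ell_r$ in this order to a set containing the frame, then $\ell_l$ meets what is already there in at least the two points $[w_l]$ and $p_{l+1}$, and $\ell_r$ meets it also in the third point $p_{r+2}$.
\end{rem}

Call a morphism $f:X\to\PP^r$ \textbf{good} if $X$ is a connected projective nodal curve and $H^1(X,f^*T)=0$. Every morphism from such a curve of genus $0$ is good, because $T$ is globally generated and $H^1(\sO_X)=0$.

\begin{lem}\label{lem:glue}
For $i=1,2$, let $f_i:X_i\to\PP^r$ be good, of degree $d_i$ and genus $g_i$. Let $\Gamma\subset f_1(X_1)\cap f_2(X_2)$ be a nonempty subset of a frame. Then $f_1(X_1)\cup f_2(X_2)$ is the image of a good morphism of degree $d_1+d_2$ and genus $g_1+g_2+|\Gamma|-1$.
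\end{lem}

\begin{proof}
We may assume that each $p\in\Gamma$ is the image of a smooth point of each $X_i$. Indeed, if $p$ is the image of a node, insert a copy of $\PP^1$ between the two branches and map it to $p$. This does not change the degree, the genus or the cohomology of $f_i^*T$. Gluing $X_1$ to $X_2$ at one such pair of smooth points for each $p$ gives a morphism $f:X\to\PP^r$ of the stated degree, genus and image, and an exact sequence
$$H^0(f_1^*T)\oplus H^0(f_2^*T)\to\bigoplus_{p\in\Gamma}T_p\to H^1(f^*T)\to 0.$$
The ordered frames form an open orbit of $\PGL_{r+1}$ in $(\PP^r)^{r+2}$, so global vector fields on $\PP^r$ take arbitrary values on $\Gamma$. The first map is therefore surjective, and $H^1(f^*T)=0$.
\end{proof}

\section{Reduction to unions of rational curves}\label{sec:reduction}

We use two standard facts. The first is what gives a meaning to the word ``general'' in Conjecture \ref{conj:mrc}.
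\begin{itemize}
\item[(F1)] Over a dense open subset of $\cM_g$, the space of triples $(X,\sL,V)$ of rank $r$ and degree $d$ is irreducible. See \cite{FL} and \cite{Gi} for $\rho>0$, and \cite{EH} for $\rho=0$.
\item[(F2)] If $\cX\to B$ is a flat projective family of nodal curves and $f:\cX_b\to\PP^r$ satisfies $H^1(f^*T)=0$, then $\Hom_B(\cX,\PP^r\times B)$ is smooth over $B$ at $f$. See \cite[\S\S I.2, II.1]{Ko}.
\end{itemize}

\begin{defn}\label{defn:config}
A \textbf{configuration} is a finite sequence of curves $R_0,R_1,\dots$ in $\PP^r$, together with nonempty sets
$$\Gamma_i\subset R_i\cap(R_0\cup\dots\cup R_{i-1})\qquad(i\geq 1),$$
each of which is a subset of some frame. Each $R_i$ is a line, a chain, or a rational normal curve of degree $r$, and $R_0$ is not a line. The configuration has \textbf{support} $\bigcup R_i$, \textbf{degree} $\sum\deg R_i$ and \textbf{genus} $\sum(|\Gamma_i|-1)$. Its \textbf{type} is the pair $(s,\rho)$ computed from this degree and genus.
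\end{defn}

No transversality is required: the $R_i$ may meet outside the $\Gamma_i$, and may even share components. By itself, $R_0$ has type $(0,0)$. We enlarge configurations in two ways.
\begin{itemize}
\item[(A)] Append a \textbf{secant line}, meaning a line through two points of the support, with these two points as $\Gamma_i$. This adds $(0,1)$ to the type.
\item[(B)] Append a chain or rational normal curve through a frame contained in the support, with this frame as $\Gamma_i$. This adds $(1,0)$ to the type.
\end{itemize}
Both are always possible, since $R_0$ contains a frame.

\begin{prop}\label{prop:reduction}
Let $(X,\sL,V)$ be general of genus $g$, rank $r$ and degree $d$, and let $m\geq 2$. Then $V$ is base point free and $H^1(\sL^{\otimes m})=0$, so the target of $\mu_m$ has dimension $md+1-g$. If $Y$ is the support of a configuration of degree $d_0\leq d$ and type $(s_0,\rho_0)$ with $\rho_0\leq\rho$, then
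$$\rk\mu_m\geq h_Y(m).$$
\end{prop}

\begin{proof}
Such a configuration always exists, for instance a single chain, so we may prove all the assertions together. First we arrange that it has degree $d$ and genus $g$, without shrinking $Y$. If $s_0\leq s$, use (A) and (B) to reach type $(s,\rho)$. If $s_0>s$, use (A) to reach degree $d$. The genus is then $g+s_0-s$, and we lower it to $g$ by deleting points from those $\Gamma_i$ which have more than one.

By Lemma \ref{lem:glue}, $Y$ is now the image of a good morphism $f_0:X_0\to\PP^r$ of degree $d$ and genus $g$. Add $n$ marked points to make $X_0$ stable, and let $\cX\to B$ be the universal curve over an \'etale chart of $\overline{\cM}_{g,n}$ at this point. By (F2), $f_0$ deforms to a good morphism $f:X'\to\PP^r$ from a general smooth curve of genus $g$.

In a flat family of reduced curves, the identical vanishing of a section of a line bundle on a fiber is a closed condition, because flat morphisms are open. Ranks of multiplication maps are therefore lower semicontinuous. So we may assume that $h_{f(X')}(j)\geq h_Y(j)$ for $j=1$ and $j=m$. As $Y$ spans $\PP^r$, this says that $f$ is given by a base point free linear series of rank $r$, for which $\mu_m$ has rank at least $h_Y(m)$.

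For independent linear forms $x,y$, the twisted differential $x^{m-2}(x\,dy-y\,dx)$ defines a map $T\to\sO(m)$ which is surjective where $x\neq 0$. Its pullback to $X'$ has cokernel of finite support, so $H^1(f^*T)=0$ implies $H^1(f^*\sO(m))=0$. All the assertions thus hold for this series on $X'$. They are open conditions, so by (F1) they hold for the general triple.
\end{proof}

\section{Injectivity in large genus}\label{sec:injective}

Here we use Larson's idea of detecting injectivity on a hyperplane section \cite{La1}. A crude version is enough.

\begin{prop}\label{prop:injective}
Let $M=\binom{m+r-1}{r-1}$. If $d\geq r(M-r+1)$, then $\mu_m$ is injective for general $(X,\sL,V)$.
\end{prop}

\begin{proof}
Let $R_0$ be a rational normal curve, and let $H=\{z=0\}$ be a hyperplane meeting it in $r$ distinct points. These points are linearly independent, and the forms of degree $m$ on $H$ make up a space of dimension $M$. We can therefore add $M-r$ points to obtain a set $S\subset H$ on which no nonzero form of degree $m$ on $H$ vanishes. The same is then true in lower degrees.

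Each added point, together with $r+2$ general points of $R_0$, gives $r+3$ points in linearly general position, and these lie on a rational normal curve. Appending these curves to $R_0$ by (B) yields a configuration of type $(M-r,0)$ and degree $r(M-r+1)$. Its support $Y$ contains $S$ and has no component in $H$.

Suppose that a nonzero form of degree $m$ vanishes on $Y$, and write it as $z^aF$ with $z\nmid F$. Then $F$ vanishes on $Y$, so $F|_H$ is a nonzero form of degree at most $m$ vanishing on $S$. This is a contradiction. Hence $h_Y(m)=\binom{r+m}{m}$, and Proposition \ref{prop:reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
A monomial of degree $m$ in $r$ variables is determined by its first $r-1$ exponents, so $M\leq(m+1)^{r-1}$. Thus $g\geq(r+1)(M-r)$, and \eqref{eq:gd} gives $d\geq r(M-r+1)$.
\end{proof}

\section{The case of quadrics}\label{sec:m2}

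Put $n=r+2$, and label the vertices of an $n$-gon by $\ZZ/n$. Identify $\PP^r$ with the hyperplane $\sum_{i\in\ZZ/n}x_i=0$ in $\PP^{n-1}$, and write $e_i$ for the standard basis vectors of $k^n$. To each side or diagonal $\{i,j\}$ we attach the point
$$p_{ij}=[e_i-e_j]\in\PP^r.$$
The quadric $x_ix_j$ vanishes at all these points except $p_{ij}$. Hence \emph{$h_Y(2)$ is at least the number of points $p_{ij}$ lying on $Y$}. There are $\binom{r+2}{2}$ such points in all.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:chi}, we have $2d+1-g=n+(s+1)(r-1)+\rho$. By Proposition \ref{prop:reduction}, it suffices to find a configuration of type $(s,\rho)$ whose support contains either all the $p_{ij}$, or at least this many of them.

The vectors $v_i=e_{i+1}-e_i$ span the hyperplane and have sum zero, so the $n$ sides give a frame. For an integer $a$, let $Z_a$ be the chain of the ordering $v_a,v_{a-1},v_{a+1},v_{a-2},v_{a+2},\dots$. Its partial sums are
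$$w_l=e_{a+\lceil l/2\rceil}-e_{a-\lfloor l/2\rfloor},\qquad 1\leq l\leq n-1.$$
They give $n-1$ distinct pairs $\{i,j\}$, which zigzag across the polygon: two sides, for $l=1$ and $l=n-1$, and $r-1$ diagonals. Each satisfies
$$i+j\equiv 2a\ \text{ or }\ 2a+1\pmod n.$$
Exactly $n-1$ pairs of distinct vertices satisfy this condition, so $Z_a$ contains $p_{ij}$ for every such pair.

By (B), the chains $Z_0,\dots,Z_s$ form a configuration of type $(s,0)$. If $2s+2\geq n$, then $0,1,\dots,2s+1$ cover all residues modulo $n$, and the support contains every $p_{ij}$. Otherwise these residues are distinct, and the support contains the points of the $n$ sides and of $(s+1)(r-1)$ distinct diagonals.

It remains to append $\rho$ secant lines, each of which picks up a new $p_{ij}$ as long as one is missing. Consider the graph on $\ZZ/n$ whose edges are the pairs $\{i,j\}$ with $p_{ij}$ in the current support. It contains the sides, so it is connected. If it is not complete, it has edges $\{i,j\}$ and $\{j,l\}$, with $i\neq l$, such that $\{i,l\}$ is not an edge. The secant line through $p_{ij}$ and $p_{jl}$ contains the new point $p_{il}$.
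\end{proof}

\begin{ex}
Let $(g,r,d)=(10,4,12)$, so that $s=2$ and $\rho=0$. The chains $Z_0,Z_1,Z_2$ account for the diagonals
$$15,\ 25,\ 24;\qquad 02,\ 03,\ 35;\qquad 13,\ 14,\ 04$$
of a hexagon. These are all nine, so the general curve lies on no quadric.
\end{ex}

\begin{rem}
The points $p_{ij}$ are an instance of the interpolation lattices of Chung and Yao \cite{CY}. Evaluation at the diagonals corresponds to the planar basis of Mandelstam variables in \cite{ABHY}. Rotating a zigzag is the classical way to embed a complete graph in a book with the fewest pages \cite{BK}. Secant lines were used by Wang \cite{Wa} to reduce the case of quadrics to $\rho=0$.
\end{rem}

\section{Surjectivity in degree three and higher}\label{sec:surjective}

The two remaining cases both rest on the following curve.

\begin{notn}\label{notn:cube}
Take homogeneous coordinates $z$ and $x_i$, $i\in\ZZ/r$, and write points of the chart $z=1$ as $(x_0,\dots,x_{r-1})$. Let $o=(0,\dots,0)$ and $u=(1,\dots,1)$, and let $q_i$ be the point at infinity on the $x_i$-axis. These $r+2$ points form a frame $\Gamma$. Let $C_i$ be the chain of the ordering $o,q_i,q_{i+1},\dots,q_{i+r-1},u$. It follows a path from $o$ to $u$ along edges of the unit cube, and its $r$ lines are
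\begin{equation}\label{eq:edges}
(x_i,x_{i+1},\dots,x_{i+r-1})=(1,\dots,1,t,0,\dots,0),
\end{equation}
one for each position of the parameter $t$. By (B), the curve
$$C=C_0\cup\dots\cup C_{r-1}$$
is the support of a configuration of type $(r-1,0)$ and degree $r^2$.
\end{notn}

\begin{lem}\label{lem:cube}
We have $h_C(3)\geq 2r^2+2$.
\end{lem}

\begin{proof}
The lines of $C$ through any one point of $\Gamma$ span $\PP^r$. At $o$ and at $u$, they include lines in all $r$ coordinate directions. At $q_j$, they join $q_j$ to $o$ and to the cube vertices whose coordinates equal to $1$ are $x_{j-1},\dots,x_{j-l}$, for $1\leq l\leq r-1$. So every cubic vanishing on $C$ lies in the space $W$ of cubics singular along $\Gamma$.

The cubics singular at the coordinate points $o,q_0,\dots,q_{r-1}$ are spanned by the squarefree monomials, so they have codimension $(r+1)^2$. The gradients of these monomials at $u$ are the vectors with three entries $1$ and the rest $0$, and these span $k^{r+1}$ since $r+1\geq 4$. Hence $W$ has codimension $(r+1)(r+2)$.

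There are $r(r-3)$ cyclic intervals $I=\{i,i+1,\dots,j\}\subset\ZZ/r$ with $2\leq|I|\leq r-2$. For each, let $y_I\in C_i$ be the cube vertex whose coordinates equal to $1$ are those indexed by $I$, and put
$$F_I=(x_i-x_{i-1})\,x_j\,(z-x_{j+1}).$$
The indices $i-1,i,j,j+1$ are distinct, and two of the factors vanish at $u$, so $F_I\in W$. For another such interval $J$, the last two factors are both nonzero at $y_J$ exactly when $J$ ends at $j$. In that case the first factor is nonzero exactly when $J$ begins at $i$. Thus $F_I(y_J)\neq 0$ if and only if $J=I$, and the points $y_I$ impose independent conditions on $W$. We conclude that
$$h_C(3)\geq(r+1)(r+2)+r(r-3)=2r^2+2.\qedhere$$
\end{proof}

\begin{prop}\label{prop:surjective}
If $\rho\leq(r-1)(r-1-s)$, then $\mu_m$ is surjective for general $(X,\sL,V)$ and all $m\geq 3$.
\end{prop}

\begin{proof}
Put $c=r-1-s\geq 0$. Begin with the configuration $C_0,\dots,C_s$, of type $(s,0)$. List in order the first $r-1$ lines of each of the other $c$ chains, and append the first $\rho$ lines of this list. By Remark \ref{rem:chain} each is a secant line when its turn comes, so we get a configuration of type $(s,\rho)$. Call its support $Y$.

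To pass from $Y$ to $C$, adjoin the other $c(r-1)-\rho$ lines of the list, and then the last lines of the $c$ chains. By Remark \ref{rem:chain}, each of the former meets what is already there in at least two points, and each of the latter in at least three. Cubics on a line form a space of dimension $4$, so these lines impose at most two and at most one new condition, respectively. By Lemma \ref{lem:cube} and \eqref{eq:chi},
\begin{align*}
h_Y(3)&\geq 2r^2+2-2\big(c(r-1)-\rho\big)-c\\
&=3r+1+s(2r-1)+2\rho=3d+1-g.
\end{align*}
So $\mu_3$ is surjective, by Proposition \ref{prop:reduction}.

For $m\geq 3$, a base point free pencil $P\subset V$ gives an exact sequence
$$0\to\sL^{\otimes(m-1)}\to P\otimes\sL^{\otimes m}\to\sL^{\otimes(m+1)}\to 0.$$
As $H^1(\sL^{\otimes(m-1)})=0$, surjectivity of $\mu_m$ implies that of $\mu_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
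If $s=1$, then $\rho\leq 2(r-2)\leq(r-1)(r-2)$. If $s=2$ and $r\geq 4$, then $\rho\leq 2r-5\leq(r-1)(r-3)$, the difference of the last two terms being $(r-2)(r-4)$. In both cases Proposition \ref{prop:surjective} applies.
\end{proof}

\section{The case of cubics}\label{sec:m3}

We keep Notation \ref{notn:cube}. For $r=3,4,5$, the cubics form a space of dimension $20,35,56$, and by Lemma \ref{lem:cube} the curve $C$ imposes at least $20,34,52$ conditions. We supply the missing conditions with $r-3$ lines.

\begin{lem}\label{lem:extra}
For $r=3,4,5$, there are $r-3$ secant lines of $C$ whose union with $C$ lies on no cubic. They can be chosen to lie on the chain of an ordered frame contained in $C$.
\end{lem}

\begin{proof}
For $r=3$ there is nothing more to prove. For $r=4,5$, consider
$$G(y_0,y_1,y_2,y_3)=y_1y_3(1-y_0-y_2)-y_0y_2(1-y_1-y_3).$$
It vanishes at $(t,0,0,0)$, $(1,t,0,0)$, $(1,1,t,0)$ and $(1,1,1,t)$, and it changes sign when its variables are rotated by one step. At a point of a line \eqref{eq:edges}, any four cyclically consecutive coordinates form a rotation of one of these tuples, for some value of $t$. So the cubics
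$$G_j=G(x_j,x_{j+1},x_{j+2},x_{j+3}),\qquad j\in\ZZ/r,$$
homogenized with $z$, vanish on $C$.

Let $r=4$. The secant line through $(1,0,0,0)$ and $q_2$ contains $(1,0,1,0)$, where $G_0=-1$. It therefore imposes a new condition. It is the second line of the chain of $o,q_0,q_2,q_1,q_3,u$.

Let $r=5$, and let $L_i$ be the line $(x_i,\dots,x_{i+4})=(1,0,t,t,t)$. Its points $a_i$ and $b_i$, given by $t=0$ and $t=1$, lie on $C$. Substitution gives
$$(G_i,\dots,G_{i+4})|_{L_i}=t(1-t)\cdot(-1,\ t,\ 1-t,\ -1,\ 1).$$
Thus $\sum\lambda_jG_j$ vanishes on $L_0$ and on $L_2$ exactly when
$$\lambda_1=\lambda_2=\lambda_0+\lambda_3-\lambda_4\qquad\text{and}\qquad\lambda_3=\lambda_4=\lambda_2+\lambda_0-\lambda_1,$$
that is, when all five $\lambda_j$ are equal. The restrictions of the $G_j$ to $L_0\cup L_2$ therefore span a space of dimension $4$, so these two lines impose four new conditions.

Finally, represent affine points by vectors with $z=1$, and $q_j$ by the vector with $x_j=1$. Then $a_i-o=q_i$ and $u-b_i=q_{i+1}$. It follows that $a_0,b_0,o,u,q_4,a_2,b_2$ span $k^6$, and that the identity $\sum q_j=u-o$ becomes
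$$a_0-b_0-o+u+q_4+a_2-b_2=0.$$
So these seven points of $C$ form a frame. In the order listed, its chain has end lines $L_0$ and $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{eq:gd}, the hypotheses give $d\geq 9,17,27$ for $r=3,4,5$; that is, $d\geq r^2+r-3$.

If $\rho\geq r-3$, append the lines of Lemma \ref{lem:extra} to $C$ by (A). This gives a configuration of degree $r^2+r-3$ and type $(r-1,r-3)$.

If $\rho<r-3$, then $d=r(s+1)+\rho$ forces $s\geq r$, so $d\geq r^2+r$. Append the chain of Lemma \ref{lem:extra} to $C$ by (B). This gives a configuration of degree $r^2+r$ and type $(r,0)$.

In either case the support lies on no cubic, and Proposition \ref{prop:reduction} shows that $\mu_3$ is injective.
\end{proof}

\end{document}
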